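# Braid group actions on infinite configurations and the category $\mathcal O$ of shifted quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** In type $A$, Li and Park identified Fraser's braid group action on the infinite Grassmannian with the actions on the Grothendieck ring of the Hernandez–Leclerc category and on the extended crystal. We extend their theorem to other Dynkin types, and from finite-dimensional modules to the integral category $\mathcal O$ of shifted quantum affine algebras. Plücker coordinates are replaced by all functions on a configuration space, and the extended crystal by the whole monomial crystal. The geometric action permutes the simple classes through explicit crystal automorphisms, and it has a quantum lift. In types $F_4$ and $G_2$ these last two assertions assume Hernandez's conjecture on $(q,t)$-characters.

## 1. Introduction

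Let $\mathfrak g$ be a finite-dimensional simple Lie algebra and $\mathscr C^0$ the Hernandez–Leclerc category of its quantum affine algebra. A $Q$-datum identifies the quantum Grothendieck ring $K_t(\mathscr C^0)$ with an integral form of the *bosonic extension* of a simply laced diagram $\mathsf D$ [HL15, FHOO22]. The braid group of $\mathsf D$ acts on this ring by automorphisms $T_i$. They permute the $(q,t)$-characters according to Park's operators $R_i$ on the *extended crystal* $\widehat B(\infty)$ [P23, KKOP24b].

For $\mathfrak g=\mathfrak{sl}_n$, the ring $K(\mathscr C^0)$ consists of the $SL_n$-invariant functions of a sequence of vectors in $\mathbb C^n$ whose consecutive determinants equal $1$. Li and Park [LP24] proved that Fraser's operators $\sigma_i$ [Fra20] agree on this ring with $T_i$ and $R_i$. Fraser's operators were quantized in [CHL23], and Li [Li26] recently quantized the isomorphism with the Grassmannian. In other types, subalgebras of bosonic extensions have been related to braid varieties [HJKP26]. On the side of quantum affine algebras, these results concern finite-dimensional modules.

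Fraser's maps move the vectors themselves, so they also act on functions that are not invariant. This larger ring has a meaning in representation theory. In simply laced types it is the ring of *bands* of Francone and Leclerc [FL25], which [GHL24] relates to the category $\mathcal O$ of *shifted quantum affine algebras*. For shifted Yangians, the Grothendieck ring and a group action on it are studied in [KLLPW26] through a bi-infinite Bott–Samelson variety.

We prove the comparison theorem on this larger ring. Let $G$ be the simply connected group of type $\mathsf D$ and $\mathcal X$ the configuration space of Section 4. Let $K(\mathcal O)$ be spanned by the classes of the simple modules $L(\psi)$, where $\psi$ runs over the group $\mathcal M$ of integral loop weights. The results are as follows.

1. For every $\mathfrak g$ there is a ring isomorphism $\Omega:K(\mathcal O)\to\mathbb C[\mathcal X]$. It maps $K(\mathscr C^0)$ onto $\mathbb C[\mathcal X]^G$, and $\Omega T_i=\sigma_i\Omega$ on $K(\mathscr C^0)$ (Proposition 4.1 and Theorem 5.6).
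2. For every $\mathfrak g$, the $R_i$ extend to automorphisms of the monomial crystal $\mathcal M$, whose isolated vertices form $\widehat B(\infty)$ (Proposition 3.1).
3. If $\mathfrak g$ is of type $A$, $B$, $C$, $D$ or $E$, then
$$\sigma_i\,\Omega[L(\psi)]=\Omega[L(R_i\psi)]\qquad\text{for all }\psi\in\mathcal M .$$
Moreover, $T_i$ extends to a deformation $K_t(\mathcal O)$ and specializes to $\sigma_i$ (Theorems 6.1 and 6.3).

The theorem of Li and Park is the case of $G$-invariant functions in type $A$. In types $F_4$ and $G_2$ we obtain (3) only under the hypothesis (KL) of Section 2.3, which concerns finite-dimensional modules alone. Our action on loop weights is piecewise linear, and differs from the linear braid action used in [FH24]. In simply laced types, the isomorphism in (1) is a version of the results just quoted. We construct it directly because we need the formula (5.1).

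That formula is the main tool. After a flag is fixed far to the left and another far to the right, each simple class of $\mathcal O$ becomes a finite-dimensional simple class times a boundary factor. Suitable generators of the braid group respect these boundary conditions.

Several ingredients have earlier sources. Approximation by finite-dimensional modules goes back to Hernandez and Jimbo [HJ12]. Lemma 5.1 is close to Neguț's formulas for $q$-characters [Ne25], and our truncations are instances of Qin's freezing operators [Q24, FQ26]; see also [PB26] for bases in infinite rank. The action on flags is that of Goncharov and Shen [GS19], and the proof of Proposition 3.1 uses the geometric crystals of [BK00]. For monomial crystals in category $\mathcal O$ see [KTWWY19, SC26], and for a quantum Grothendieck ring defined by cluster methods see [Pa25].

Section 2 collects the known results that we use. Sections 3 and 4 construct the actions on $\mathcal M$ and on $\mathcal X$. Section 5 realizes simple modules as functions, Section 6 compares the actions, and Section 7 treats type $A$.

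**Convention.** The parameter $q\in\mathbb C$ is transcendental. Classical Grothendieck rings have complex coefficients. We write $\mathbb N=\mathbb Z_{\ge0}$.

## 2. Preliminaries

### 2.1. Groups and sequences

The diagram $\mathsf D$ is that of $\mathfrak g$ if $\mathfrak g$ is simply laced. It has type $A_{2n-1},D_{n+1},E_6,D_4$ if $\mathfrak g$ has type $B_n,C_n,F_4,G_2$. Let $I$ be its vertex set and $(c_{ij})$ its Cartan matrix, and write $i\sim j$ for adjacency. Let $w_0$ be the longest element, $\ell$ its length, and $w_0\alpha_i=-\alpha_{i^*}$. Nodes of $\mathfrak g$ itself are written $\imath,\jmath$, with minimal symmetrizers $d_\imath$.

Fix opposite Borel subgroups $B=HN$ and $B^-=HN^-$ of $G$, with root subgroups $x_i,y_i$. In the $i$-th copy of $SL_2$ put
$$\dot s_i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathsf s_i(z)=\dot s_ix_i(z)=\begin{pmatrix}0&-1\\1&z\end{pmatrix}.$$
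Let $\Delta_i$ be the principal minor of weight $\varpi_i$, and put $\Delta_\lambda=\prod_i\Delta_i^{\lambda_i}$ for $\lambda\in\mathbb N^I$.

A *$w_0$-sequence* is a sequence $\mathbf i=(i_k)_{k\in\mathbb Z}$ such that $(i_1,\dots,i_\ell)$ is a reduced word of $w_0$ and $i_{k+\ell}=i_k^*$. Each shift $\mathbf i[r]=(i_{k+r})_k$ is again one. The intervals $(s\ell,(s+1)\ell]$ are called *blocks*. Any two $w_0$-sequences are connected by moves $ij\to ji$ and $iji\to jij$, each made simultaneously in all blocks.

Write $k^+$ and $k^-$ for the next and previous positions of the letter $i_k$, and $k(i)$ for the last position $\le k$ of the letter $i$. Note that $k^+\le k+\ell$.

### 2.2. Hernandez–Leclerc categories

Fix a $Q$-datum and an adapted $w_0$-sequence $\mathbf j=(j_k)$. They number the variables $Y_{\imath,p}$ of $\mathscr C^0$ as $Y_k$, $k\in\mathbb Z$ [FO21, KKOP24a]. Unless stated otherwise, $k^\pm$ and $k(i)$ refer to $\mathbf j$. We use the following standard facts [FR99, H06, H07, KKOP24a].

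**(Q1)** If $Y_k=Y_{\imath,p}$, then $Y_{k^+}=Y_{\imath,p+2d_\imath}$, and the root monomial $A_k:=A_{\imath,p+d_\imath}$ is
$$A_k=Y_kY_{k^+}\prod_{k<l<k^+,\ j_l\sim j_k}Y_l^{-1}.$$

**(Q2)** The ring $K(\mathscr C^0)$ is polynomial in the $[L(Y_k)]$. For a dominant monomial $m$, the $q$-character of $L(m)$ is $mF_m$. Here $F_m$ is a polynomial in the $A_k^{-1}$ with nonnegative coefficients and constant term $1$.

**(Q3)** Let $W_i(a,b)$ be the class of the Kirillov–Reshetikhin module with highest monomial $m=\prod_{a<k\le b,\ j_k=i}Y_k$. Then $A_{b(i)}^{-1}$ divides $F_m-1$. If $a+1<b$ and $j_{a+1}=j_b=i$, then
$$W_i(a,b-1)W_i(a+1,b)=W_i(a,b)W_i(a+1,b-1)+\prod_{j\sim i}W_j(a,b).\tag{2.1}$$

**(Q4)** The substitution $Y_{\imath,p}\mapsto Y_{\imath,-p}$ in highest monomials induces an isomorphism of Grothendieck rings. It comes from the Cartan involution and duality.

For $a<b$ put
$$J(a,b)=\{k\mid a<k<k^+\le b\}.$$
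Let $K_{a,b}$ be spanned by the $[L(m)]$ with $m$ a dominant monomial in $Y_{a+1},\dots,Y_b$. For finitely supported $\mathbf n\in\mathbb N^{\mathbb Z}$ write $A^{-\mathbf n}=\prod A_k^{-n_k}$.

If $m$ is such a monomial and $mA^{-\mathbf n}$ is dominant, then $\mathbf n$ is supported in $J(a,b)$. To see this, inspect the exponent of $Y_k$ for the smallest $k$, and that of $Y_{k^+}$ for the largest $k^+$, with $n_k>0$. Consequently $K_{a,b}$ is the polynomial ring in the $[L(Y_k)]$ with $a<k\le b$.

### 2.3. Bosonic extensions and extended crystals

The extended crystal consists of the sequences $\mathbf b=(b_s)_{s\in\mathbb Z}$ in $B(\infty)$ with almost all terms equal to $1$. Given $\mathbf i$, place the Lusztig datum of $b_s$ for $(i_1,\dots,i_\ell)$ in the $s$-th block. This gives the *$\mathbf i$-datum* $v^{\mathbf i}(\mathbf b)\in\mathbb N^{\mathbb Z}$. A move $ij\to ji$ exchanges two entries in each block, and a move $iji\to jij$ acts by
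$$(x,y,z)\longmapsto\bigl(y+z-\min(x,z),\ \min(x,z),\ x+y-\min(x,z)\bigr).\tag{2.2}$$

Park's operator is $(R_i\mathbf b)_s=(\tilde f_i^*)^{\varepsilon_i(b_{s-1})}\mathrm S_i\tilde e_i^{\max}b_s$, where $\mathrm S_i$ is Saito's reflection. By Saito's description of Lusztig data [Sa94], this says
$$v^{\mathbf i}_{k+1}(R_{i_1}\mathbf b)=v_k^{\mathbf i[1]}(\mathbf b).\tag{2.3}$$
We identify $\mathbf b$ with the dominant monomial $\prod Y_k^{v_k}$, where $v=v^{\mathbf j}(\mathbf b)$.

**Theorem 2.1** ([HL15, FHOO22, KKOP24b, KKOP24c]). *The ring $K_t(\mathscr C^0)$ is an integral form of the bosonic extension, with basis the $(q,t)$-characters $L_t(m)$. The generator $f_{i,s}$ is the basis element whose label has $\tilde f_i1$ in position $s$ and $1$ elsewhere. The braid symmetries satisfy $T_iL_t(m)=L_t(R_im)$.*

The defining formulas give $T_if_{j,0}=f_{j,0}$ when $c_{ij}=0$. For $i\sim j$ they give, at $t=1$,
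$$T_iT_jf_{i,0}=f_{j,0},\qquad T_if_{j,0}+T_jf_{i,0}=f_{i,0}f_{j,0}.\tag{2.4}$$

In every type $L_t(Y_k)$ specializes to $[L(Y_k)]$. Hernandez's conjecture is the following statement.

**(KL)** Every $L_t(m)$ specializes at $t=1$ to $[L(m)]$.

It holds in types $ADE$ [Na04], $B$ [FHOO22] and $C$ [FQ26].

### 2.4. Shifted quantum affine algebras

We refer to [FT19, H23]. A shifted quantum affine algebra is generated by currents $x^\pm_\imath(u)=\sum_sx^\pm_{\imath,s}u^s$ and commuting Cartan currents $\phi^\pm_\imath(u)$. It has a triangular decomposition. With $(C_{\imath\jmath})$ the Cartan matrix of $\mathfrak g$, one has
$$[h_{\imath,r},x^\pm_{\jmath,s}]=\pm\tfrac1r[rC_{\imath\jmath}]_{q^{d_\imath}}\,x^\pm_{\jmath,r+s}.\tag{2.5}$$
The simple objects $L(\psi)$ of category $\mathcal O$ have finite-dimensional weight spaces. They are indexed by tuples $\psi=(\psi_\imath(u))$ of rational functions regular and nonzero at $0$. The degrees of the $\psi_\imath$ give the shift. The fusion product multiplies $q$-characters.

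For a polynomial $P$ with $P(0)\ne0$, the substitution
$$x^+_\imath(u)\mapsto P(u)x^+_\imath(u),\qquad \phi^\pm_\imath(u)\mapsto P(u)\phi^\pm_\imath(u),\tag{2.6}$$
with the other currents fixed, turns a module into a module for another shift. Constant $P$ merely rescale loop weights, and we consider loop weights modulo constants.

Let $\Psi_{\imath,p}$ have $\imath$-th component $1-q^pu$ and other components $1$. If $Y_k=Y_{\imath,p}$, put $X_k=\Psi_{\imath,p+d_\imath}$. Then $X_k$ and $A_k$ have the same node and spectral parameter, and
$$Y_k=X_{k^-}/X_k .$$
Let $\mathcal M$ be the group of Laurent monomials in the $X_k$, and put $\operatorname{wt}X_k=\varpi_{j_k}$. Let $K(\mathcal O)$ be the span of the $q$-characters $[L(\psi)]$, $\psi\in\mathcal M$.

By (Q1), $A_k^{-1}$ is $X_{k^+}$ times a monomial in variables of smaller index. Hence the $A_k$ are multiplicatively independent, and
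$$A^{-\mathbf n}\text{ involves only }X_l\text{ with }l\le d\iff n_k=0\text{ whenever }k^+>d.\tag{2.7}$$

## 3. Braid group actions on monomial crystals

Call an $\mathbf i$-datum $v\in\mathbb N^{\mathbb Z}$ *stable*, with *limits* $\lambda,\mu\in\mathbb N^I$, if $v_k=\lambda_{i_k}$ for $k\ll0$ and $v_k=\mu_{i_k}$ for $k\gg0$. Two stable data are *equivalent* if they differ by $(\nu_{i_k})_k$ for some $\nu\in\mathbb Z^I$.

The rule $\psi=\prod X_k^{v_{k^+}-v_k}$ identifies the classes of stable $\mathbf j$-data with $\mathcal M$. Put $m_{a,b}=\prod_{a<k\le b}Y_k^{v_k}$. For $a\ll0\ll b$ we have
$$m_{a,b}=\psi\prod_iX_{a(i)}^{\lambda_i}X_{b(i)}^{-\mu_i}.\tag{3.1}$$

The monomial crystal structure on $\mathcal M$ is as follows. Put
$$\rho_i=\min_{j_k=i}v_k,\qquad\varepsilon_i=\lambda_i-\rho_i,\qquad\varphi_i=\mu_i-\rho_i .$$
If $\varepsilon_i=0$, then $\tilde e_i\psi=0$. Otherwise let $k$ be the first position with $j_k=i$ and $v_k=\rho_i$, and put
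$$\tilde e_i\psi=\psi\,X_{k^-}X_k\prod_{j\sim i}X_{k(j)}^{-1}.$$
Up to equivalence, this adds $1$ to $v_k$ and adds $c_{i,j_l}$ to $v_l$ for all $l>k$. The operator $\tilde f_i$ is the partial inverse of $\tilde e_i$.

**Proposition 3.1.** *Formula (2.3) defines a braid group action on $\mathcal M$ by crystal automorphisms. The isolated vertices of $\mathcal M$ are the dominant monomials in the $Y_k$, and on them this is Park's action.*

*Proof.* Each component of $R_i^{\pm1}\mathbf b$ depends on only two components of $\mathbf b$. So Park's action extends to the full product $\prod_sB(\infty)$.

Adding $(\nu_i,\nu_j,\nu_i)$ to the input of (2.2) adds $(\nu_j,\nu_i,\nu_j)$ to the output. Thus moves and shifts preserve stability, limits and equivalence, and the action descends to $\mathcal M$. They also preserve $\rho_i$, hence $\varepsilon_i$ and $\varphi_i$. All $\varepsilon_i,\varphi_i$ vanish exactly when $v$ is equivalent to a finitely supported nonnegative datum.

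The rule for $\tilde e_i$ makes sense for every $w_0$-sequence and commutes with shifts. We show that it commutes with moves, working on an arbitrarily large union $(a,b]$ of blocks. Put $\pi_k=1+\zeta\sum_{a<l\le k,\ i_l=i}t_l$. Induction on $k$ gives
$$x_i(\zeta)\,y_{i_{a+1}}(t_{a+1})\cdots y_{i_k}(t_k)=y_{i_{a+1}}(t'_{a+1})\cdots y_{i_k}(t'_k)\,\alpha_i^\vee(\pi_k)\,x_i(\zeta/\pi_k),$$
where $t'_k=t_k/(\pi_{k-1}\pi_k)$ if $i_k=i$, and $t'_k=t_k\pi_k^{-c_{i,i_k}}$ otherwise.

By uniqueness of the Gauss decomposition, the block products of $t'$ depend only on $\zeta$ and the block products of $t$. Hence $t\mapsto t'$ commutes with changes of reduced word in the blocks. All these maps are subtraction-free, so their min-plus tropicalizations commute.

A change of word tropicalizes to (2.2). Give $\zeta$ the tropical value $-1-\rho_i$. Then $\pi_k$ has value $0$ before the first position attaining $\rho_i$, and $-1$ from there on. So $t\mapsto t'$ tropicalizes to $\tilde e_i$. ∎

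## 4. Infinite configurations

Let $\mathcal X$ be the space of sequences $(\mathsf g_s)_{s\in\mathbb Z}$ in $G$ with $\mathsf g_s^{-1}\mathsf g_{s+1}\in\dot w_0N$. The group $G$ acts by left multiplication. Let $\mathbb C[\mathcal X]$ be the ring of regular functions of finitely many terms.

For a reduced word of $w_0$, the product $\mathsf s_{i_1}(z_1)\cdots\mathsf s_{i_\ell}(z_\ell)$ gives an isomorphism $\mathbb A^\ell\to\dot w_0N$. So for each $\mathbf i$, a point of $\mathcal X$ has a unique interpolation
$$g^{\mathbf i}_{s\ell}=\mathsf g_s,\qquad g^{\mathbf i}_k=g^{\mathbf i}_{k-1}\,\mathsf s_{i_k}(z^{\mathbf i}_k).$$
Thus $\mathbb C[\mathcal X]=\mathbb C[G]\otimes\mathbb C[z_k^{\mathbf i}\mid k\in\mathbb Z]$, and the second factor is $\mathbb C[\mathcal X]^G$. A move $ij\to ji$ exchanges two coordinates in each block. For $i\sim j$, matrix multiplication gives
$$\mathsf s_i(x)\mathsf s_j(y)\mathsf s_i(z)=\mathsf s_j(z)\mathsf s_i(xz-y)\mathsf s_j(x).\tag{4.1}$$

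Choose $\mathbf i$ with $i_1=i$, and define $\kappa_i:\mathcal X\to\mathcal X$ by $\kappa_i(\mathsf g)_s=g^{\mathbf i}_{s\ell+1}$. This is independent of the choice, because two choices are connected by moves away from the first letter. Put $\sigma_i=\kappa_i^*$. Then
$$g_k^{\mathbf i[1]}\circ\kappa_i=g^{\mathbf i}_{k+1},\qquad\sigma_i(z_k^{\mathbf i[1]})=z^{\mathbf i}_{k+1}.\tag{4.2}$$
So $\sigma_i$ is a $G$-equivariant automorphism, and $\sigma_{i_1}\cdots\sigma_{i_r}$ substitutes $g^{\mathbf i}_{s\ell+r}$ for $\mathsf g_s$. Taking $r=2,3$ and using (4.1) gives the braid relations.

We omit the superscript when $\mathbf i=\mathbf j$. Define a ring isomorphism
$$\Omega:K(\mathscr C^0)\longrightarrow\mathbb C[\mathcal X]^G,\qquad[L(Y_k)]\longmapsto z_k .$$

**Proposition 4.1.** *For every $\mathfrak g$, we have $\Omega T_i=\sigma_i\Omega$ on $K(\mathscr C^0)$.*

*Proof.* Given $\mathbf i$, define $T_{[k]}$ for $k\in\mathbb Z$ by $T_{[0]}=1$ and $T_{[k]}=T_{[k-1]}T_{i_k}$. Let $P_k^{\mathbf i}$ be the specialization of $T_{[k-1]}f_{i_k,0}$. By (2.3) and Theorem 2.1, the $\mathbf i$-datum of this basis element is the $k$-th unit vector. Hence $P_k^{\mathbf j}=[L(Y_k)]$ and $P^{\mathbf i}_{s\ell+1}=f_{i_1,s}$.

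By (2.4) and the braid relations, a move $iji\to jij$ changes the three affected $P$'s by $(x,y,z)\mapsto(z,xz-y,x)$ and fixes the others. A move $ij\to ji$ exchanges two of them. Comparing with (4.1), we get $\Omega(P_k^{\mathbf i})=z_k^{\mathbf i}$ for all $\mathbf i$. Now compare $T_{i_1}P_k^{\mathbf i[1]}=P^{\mathbf i}_{k+1}$ with (4.2). ∎

The next formula is familiar; compare [FL25, HJKP26].

**Lemma 4.2.** *For $a\le b$, we have $\Omega W_i(a,b)=\Delta_i(g_b^{-1}g_a)$.*

*Proof.* Neither side changes when an end letter different from $i$ is removed. Both sides are $1$ for an empty interval, and $z_b$ for the single letter $j_b=i$.

Suppose $a+1<b$ and $j_{a+1}=j_b=i$. Apply to $g=g_b^{-1}g_a$ the identity [FZ99, Theorem 1.17]
$$\Delta_i(g)\Delta_i(\dot s_i^{-1}g\dot s_i)=\Delta_i(\dot s_i^{-1}g)\Delta_i(g\dot s_i)+\prod_{j\sim i}\Delta_j(g).$$
We have $\mathsf s_i(z)^{-1}\dot s_i=x_i(-z)$ and $\dot s_i^{-1}\mathsf s_i(z)^{-1}=\alpha_i^\vee(-1)y_i(z)$. So the identity becomes (2.1) for the minors. Induct on $b-a$. ∎

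## 5. Simple modules as functions on configurations

This section does not assume (KL).

### 5.1. Truncated characters

**Lemma 5.1.** *For $\psi\in\mathcal M$, we have $[L(\psi)]=\psi F_\psi$ with $F_\psi=\sum_{\mathbf n}c(\psi,\mathbf n)A^{-\mathbf n}$. If $n_k=0$, then $c(\psi X_k,\mathbf n)=c(\psi,\mathbf n)$.*

*Proof.* Let $V=L(\psi)$. Fix a weight space, a node $\jmath$ and a sign. The restrictions of the $x^\pm_{\jmath,s}$ to this weight space span a finite-dimensional space $E^\pm_\jmath$ of linear maps. By (2.5), the rule $x^\pm_{\jmath,s}\mapsto x^\pm_{\jmath,s+1}$ defines an invertible operator $\tau$ on it, and $\operatorname{ad}h_{\imath,r}$ is a multiple of $\tau^r$.

Let $E^\pm_{\jmath,c}$ be the generalized $c$-eigenspace of $\tau$. By (2.5), its elements multiply loop weights by the $(\pm1)$-st power of the root monomial with node $\jmath$ and spectral parameter $c$. So the loop weight decomposition has the form $V=\bigoplus V_{\mathbf n}$, where for the moment $\mathbf n$ is indexed by all pairs $(\jmath,c)$.

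Let $(\imath,c_0)$ be the node and parameter of $X_k$. Twist $V$ by (2.6) with $P=1-c_0u$. The result $V'$ is still generated by its highest vector, so $L(\psi X_k)=V'/U$ for a proper submodule $U$. The twist replaces $E^+_\imath$ by $(1-c_0\tau^{-1})E^+_\imath$. Therefore $U$ is stable under $E^+_{\jmath,c}$ whenever $(\jmath,c)\ne(\imath,c_0)$.

Suppose $0\ne w\in U\cap V_{\mathbf n}$, with $n_{\imath,c_0}=0$ and $|\mathbf n|$ minimal. Then $\mathbf n\ne0$. Since $V$ is simple, $E^+_{\jmath,c}w\ne0$ for some $(\jmath,c)$. This forces $n_{\jmath,c}>0$, so $(\jmath,c)\ne(\imath,c_0)$ and $E^+_{\jmath,c}w\subset U$. That contradicts minimality, and the second assertion follows.

For a fixed $\mathbf n$, (3.1) now gives $c(\psi,\mathbf n)=c(m_{a,b},\mathbf n)$ for $a\ll0\ll b$. By (Q2), only the root monomials $A_k$ occur. ∎

For a finite set $J\subset\mathbb Z$, let $F_\psi^J$ be the sum of the terms with $\mathbf n$ supported in $J$. Put
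$$\chi^J_\psi=\psi F_\psi^J .$$
This is a Laurent polynomial, since $F_\psi^J=F^J_{m_{a,b}}$ for $a\ll0\ll b$. Write $\psi A^{-\mathbf n}\le_J\psi$ when $\mathbf n\geq 0$ is supported in $J$. The $\chi_\psi^J$ have distinct greatest monomials, so they are linearly independent.

**Lemma 5.2.** *The polynomial $\chi^J_\psi$ has a least monomial $\psi^{\rm low}$ for $\le_J$. The map $\psi\mapsto\psi^{\rm low}$ is injective.*

*Proof.* Write $L(\psi)=V_J\oplus V^J$, where $V_J$ is the sum of the $V_{\mathbf n}$ with $\mathbf n$ supported in $J$, and $V^J$ is the sum of the others. The space $V_J$ is finite-dimensional, and $V^J$ is stable under the Cartan and lowering currents.

The raising currents can map $V^J$ to $V_J$ only on finitely many weight spaces, and only through eigenspaces $E^+_{\jmath,c}$ belonging to indices $k\notin J$. Twisting by a sufficiently divisible monomial $\eta$ in these $X_k$ kills those components. Then $V^J$ is a submodule. The quotient has character $\eta\chi^J_\psi$ and surjects onto $L(\eta\psi)$. By Lemma 5.1 it equals $L(\eta\psi)$.

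This finite-dimensional simple module contains a Cartan eigenvector killed by all lowering currents. By the triangular decomposition, the raising currents generate the module from that vector, and its loop weight determines the module. So that loop weight is $\eta\psi^{\rm low}$, and it determines $\eta\psi$. The same $\eta$ can be used for any two given $\psi$, which proves injectivity. ∎

### 5.2. Boundary conditions

Let $\mathcal X_{a,b}\simeq G\times\mathbb A^{b-a}$ be the variety of finite chains $(g_a,\dots,g_b)$. For $b-a\ge\ell$ put $J=J(a,b)$ and
$$\mathcal S_{a,b}=\{(g_a,\dots,g_b)\in\mathcal X_{a,b}\mid g_a\in B,\ g_b\in B^-\}.$$
Since $\Delta_i(g_k)=\Delta_i(g_{k-1})$ for $i\ne j_k$, we may define functions on $\mathcal S_{a,b}$ by
$$X_{k(i)}=\Delta_i(g_k)\qquad(a\le k\le b).$$
They are the $X_k$ with $k\in J$, together with the *boundary variables* $X_{a(i)}$ and $X_{b(i)}$. Let $\mathcal M_{a,b}\subset\mathcal M$ be the group that they generate.

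**Lemma 5.3.** *The variety $\mathcal S_{a,b}$ is irreducible, and these functions freely generate its function field. On it, $\Omega[L(m)]=\chi^J_m$ for $[L(m)]\in K_{a,b}$. The $\chi^J_\psi$ with $\psi\in\mathcal M_{a,b}$ form a basis of $\mathbb C[\mathcal S_{a,b}]$.*

*Proof.* The Gauss decomposition of $g_b^{-1}g_a$ identifies $\mathcal S_{a,b}$ with
$$H\times\{(z_{a+1},\dots,z_b)\mid\Delta_i(g_b^{-1}g_a)\ne0\text{ for all }i\},$$
where $H$ records the diagonal part of $g_b$. As $g_b\in B^-$, Lemma 4.2 gives
$$\Omega W_i(k,b)=X_{k(i)}/X_{b(i)} .$$
The minor $\Delta_{j_k}(g_b^{-1}g_{k-1})$ depends only on $z_k,\dots,z_b$, and has degree one in $z_k$. So these minors generate $\mathbb C(z_{a+1},\dots,z_b)$. A count of dimensions gives the first assertion.

By the last paragraph of Section 2.2, $[L(m)]\mapsto\chi_m^J$ is a ring homomorphism on $K_{a,b}$. By (Q3), it sends $W_i(k,b)$ to $X_{k(i)}/X_{b(i)}$. It therefore agrees with $\Omega$.

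It follows that $\mathbb C[\mathcal S_{a,b}]$ is spanned by the products of the $\chi^J_m$ with Laurent monomials in the boundary variables. By Lemma 5.1, these products are exactly the $\chi^J_\psi$ with $\psi\in\mathcal M_{a,b}$. ∎

**Remark 5.4 (Reversal).** Put $j'_k=j_{1-k}$, and let $Y'_k$ be $Y_{1-k}$ with its spectral index negated. These data again satisfy (Q1)–(Q3), so the preceding lemmas apply to them.

Let $\omega$ be the automorphism of $G$ exchanging $x_i(z)$ and $y_i(z)$. It inverts both $H$ and $\mathsf s_i(z)$. Hence $g'_k=\omega(g_{-k})$ defines an isomorphism $\mathcal S_{a,b}\simeq\mathcal S'_{-b,-a}$, with $z'_k=z_{1-k}$, which inverts the boundary variables.

By (Q4), this isomorphism matches the two bases of Lemma 5.3. Comparing the exponents $v_{k^+}-v_k$ shows that it acts on their labels by $X_k\mapsto(X'_{1-k^+})^{-1}$.

**Lemma 5.5.** *Let $a\le d\le b-\ell$.*

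1. *On $\mathcal S_{a,b}$, the elements $g_a,\dots,g_d$ are rational functions of the $X_k$ with $k\le d+\ell$.*
2. *If $\psi\in\mathcal M_{a,b}$ involves only $X_k$ with $k\le d$, then $\chi^J_\psi$ involves only $X_k$ with $k\le d+\ell$.*
3. *If a finite sum $f=\sum c_\psi\chi^J_\psi$ involves only $X_k$ with $k\le d$, then so does every $\psi$ with $c_\psi\ne0$.*

*Proof.* (1) At a general point write $g_kN=u_kh_kN$, with $u_k\in N^-$ and $h_k\in H$. Then $u_a=1$ and $h_k=\prod_i\alpha_i^\vee(X_{k(i)})$. For $i=j_k$ and some scalar $c$, we have
$$g_kN=u_{k-1}h_{k-1}x_i(c)\dot s_iN=u_{k-1}h_{k-1}y_i(c^{-1})\alpha_i^\vee(c)N.$$
Applying $\Delta_i$ gives $c=X_k/X_{k^-}$. So $g_kN$ is a rational function of the $X_l$ with $l\le k$. Finally, $g_k$ is determined by the two cosets $g_kN$ and $g_k\dot w_0N=g_{k+\ell}N$.

(2) Up to boundary variables, $\psi$ is a product of highest monomials of classes $W_{j_k}(k,b)$ and $W_{j_k}(a,k)$ with $a<k\le d$. The corresponding simple module is a composition factor of their tensor product. By positivity in (Q2), each monomial of $\chi^J_\psi$ is therefore a product of powers of the $X_{a(i)}$ and of monomials occurring in
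$$\chi^J_{X_k}=X_k,\qquad\chi^J_{X_k^{-1}}=\Delta_{j_k}(g_k^{-1}g_a)/X_{a(j_k)}=\Delta_{j_k}(g_k^{-1}).$$
Now apply (1).

(3) Among the $\psi$ with $c_\psi\neq0$, a maximal one cannot cancel in $f$. By Lemma 5.2, neither can a minimal $\psi^{\rm low}$. So every $\psi$ in the sum satisfies $\psi_2\le_J\psi\le_J\psi_1$ for some monomials $\psi_1,\psi_2$ of $f$. Write $\psi_2=\psi_1A^{-\mathbf n}$ and $\psi=\psi_1A^{-\mathbf n'}$. Then $\mathbf n'\le\mathbf n$, and (2.7) gives the claim. ∎

**Theorem 5.6.** *For each $\psi\in\mathcal M$ there is a unique $\Omega_\psi\in\mathbb C[\mathcal X]$ such that, for all $a\ll0\ll b$,*
$$\Omega_\psi=\chi_\psi^{J(a,b)}=\Omega[L(m_{a,b})]\,\frac{\Delta_\mu(g_b)}{\Delta_\lambda(g_a)}\qquad\text{on }\mathcal S_{a,b},\tag{5.1}$$
*with the notation of (3.1). The space $K(\mathcal O)$ is a ring, and $[L(\psi)]\mapsto\Omega_\psi$ is a ring isomorphism $K(\mathcal O)\to\mathbb C[\mathcal X]$ extending $\Omega$.*

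*Proof.* The second equality in (5.1) follows from (3.1) and Lemmas 5.1 and 5.3. We need two further facts.

First, products of $2\ell$ consecutive factors $\mathsf s_{j_k}(z_k)$ fill $\dot w_0^2N^-N$, and $BN^-N=N^-NB^-=G$. So every chain in $\mathcal X_{-e,e}$ extends on the left to one with $g_a\in B$ if $a\le-e-2\ell$. Independently, it extends on the right to one with $g_b\in B^-$ if $b\ge e+2\ell$. In particular $\mathcal S_{a,b}\to\mathcal X_{-e,e}$ is then surjective, which proves uniqueness.

Second, let $\pi$ be a surjective morphism of irreducible complex varieties with smooth target. A regular function that is constant on the general fibres descends to a rational function $f$. This $f$ is regular. Otherwise $1/f$ would be regular and zero at some point, and no point could lie over it.

*Existence.* Suppose that $\psi$ involves only $X_k$ with $|k|\le d$. Put $e=d+\ell$, and take $a\le-e-2\ell$ and $b\ge e+2\ell$.

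By Lemma 5.5(2), $\chi^J_\psi$ is a rational function of $g_a,\dots,g_e$. By the two facts, it is pulled back from a regular function on $\{(g_a,\dots,g_e)\mid g_a\in B\}$. By reversal, it is also pulled back from $\{(g_{-e},\dots,g_b)\mid g_b\in B^-\}$. Since the two ends vary independently, it is constant on the fibres over $\mathcal X_{-e,e}$. It thus descends to some $f^{a,b}\in\mathbb C[\mathcal X_{-e,e}]$.

By (2.7), $F_\psi^J$ involves no $A_k$ with $k^+>e$. Hence the Laurent polynomial $\chi_\psi^{J(a,b)}$ is independent of $b$, and so is $f^{a,b}$. By reversal, $f^{a,b}$ is independent of $a$. This is $\Omega_\psi$.

*Basis.* Linear independence follows from Lemma 5.3. Let $f\in\mathbb C[\mathcal X_{-d,d}]$ and take $-a=b=d+5\ell$. Expand the restriction of $f$ to $\mathcal S_{a,b}$ as $\sum c_\psi\chi^J_\psi$.

By Lemma 5.5(1) and (3), each $\psi$ that occurs involves only $X_k$ with $k\le d+\ell$. By reversal, these indices also satisfy $1-k^+\le d+\ell$. Thus $|k|\le d+2\ell$, and the existence step applies to every such $\psi$ with these $a,b$. The function $f-\sum c_\psi\Omega_\psi$ on $\mathcal X_{-d-3\ell,d+3\ell}$ vanishes on $\mathcal S_{a,b}$, so it is zero.

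*Products.* Write $\Omega_\psi\Omega_{\psi'}=\sum c_{\psi''}\Omega_{\psi''}$, a finite sum. Restriction gives the same identity between truncated characters for all $a\ll0\ll b$. Taking the limit of each coefficient gives $[L(\psi)][L(\psi')]=\sum c_{\psi''}[L(\psi'')]$.

For a dominant monomial we may take $\lambda=\mu=0$ in (5.1), so the new map extends $\Omega$. ∎

We keep the name $\Omega$ for the extension. The proof of Lemma 5.5(2) gives the prefundamental classes:
$$\Omega[L(X_k)]=\Delta_{j_k}(g_k),\qquad\Omega[L(X_k^{-1})]=\Delta_{j_k}(g_k^{-1}).\tag{5.2}$$

## 6. Comparison of braid group actions

In this section we assume (KL). The results are therefore unconditional in types $A,B,C,D,E$.

### 6.1. Simple modules

**Theorem 6.1.** *For all $i\in I$ and $\psi\in\mathcal M$,*
$$\sigma_i\,\Omega[L(\psi)]=\Omega[L(R_i\psi)].$$

*Proof.* For $1\le r\le\ell$ put
$$\sigma=\sigma_{j_1}\cdots\sigma_{j_r},\qquad T=T_{j_1}\cdots T_{j_r},\qquad R=R_{j_1}\cdots R_{j_r}.$$
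These $\ell$ braids generate the braid group, because every letter occurs in $(j_1,\dots,j_\ell)$. It suffices to prove $\sigma\Omega_\psi=\Omega_{R\psi}$.

Represent $\psi$ by a stable datum $v$ with limits $\lambda,\mu$. By (2.3), $v'=Rv$ is obtained by changing the word in each block from $\mathbf j$ to $\mathbf j[r]$, and then shifting by $r$. It has the same limits. For multiples $a\ll0\ll b$ of $\ell$, it follows that
$$R(m_{a,b})=m':=\prod_{a+r<k\le b+r}Y_k^{v'_k}.\tag{6.1}$$
Proposition 4.1, Theorem 2.1 and (KL) give $\sigma\Omega[L(m_{a,b})]=\Omega[L(m')]$.

By (4.2), $\sigma$ substitutes $g_{a+r},g_{b+r}$ for $g_a,g_b$. Applying it to (5.1) gives
$$\sigma\Omega_\psi=\Omega[L(m')]\,\frac{\Delta_\mu(g_{b+r})}{\Delta_\lambda(g_{a+r})}\qquad\text{on }\mathcal S_{a+r,b+r}.$$
By (5.1), the right side is the restriction of $\Omega_{R\psi}$. Both $\sigma\Omega_\psi$ and $\Omega_{R\psi}$ are functions on a fixed $\mathcal X_{-e,e}$, onto which $\mathcal S_{a+r,b+r}$ surjects. Hence they are equal. ∎

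**Corollary 6.2.** *The permutations $L(\psi)\mapsto L(R_i\psi)$ preserve the shift, finite-dimensionality, and all composition multiplicities in fusion products. In particular, they preserve real modules and prime modules.*

*Proof.* The shift is determined by $\operatorname{wt}\psi$. By [H23], $L(\psi)$ is finite-dimensional exactly when $\psi$ is a product of variables $Y_k$ and $X_k$. This is equivalent to the vanishing of all $\varepsilon_j(\psi)$. Apply Proposition 3.1 and Theorem 6.1. ∎

### 6.2. The quantum action

Define Weyl group elements by $\mathsf w_0=1$ and $\mathsf w_k=\mathsf w_{k-1}s_{j_k}$ for $k\in\mathbb Z$. Grade $\mathcal M$ by $\gamma(X_k)=\mathsf w_k\varpi_{j_k}$, so that $\gamma(A_k)=0$. Define a skew form by
$$\Lambda(X_k,X_l)=(\gamma(X_k),\gamma(X_l))-(\varpi_{j_k},\varpi_{j_l})\qquad(k<l^+).$$
The right side vanishes if also $l<k^+$, so this is consistent. For $J=J(a,b)$, bilinearity gives
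$$\Lambda(Y_k,Y_l)=(\gamma(Y_k),\gamma(Y_l))\quad(k<l),\qquad\Lambda(X_l,A_k)=0\quad(k\in J,\ l\notin J).\tag{6.2}$$

Consider the quantum torus with product $\psi*\psi'=t^{\Lambda(\psi,\psi')/2}\psi\psi'$. Its bar involution fixes monomials and inverts $t^{1/2}$. We use the following facts, up to the convention $t\leftrightarrow t^{-1}$ [Na04, HL15, FO21, FHOO22, FHOO23].

- The ring $K_t(\mathscr C^0)$ is a subring of this torus.
- Let $M_t(m)$ be the ordered product of fundamental $(q,t)$-characters, normalized to have highest term $m$. Then $L_t(m)$ is the unique bar-invariant element of $M_t(m)+\sum_{m'<m}t\mathbb Z[t]M_t(m')$.
- The coefficients and the structure constants of the $L_t(m)$ lie in $\mathbb N[t^{\pm1/2}]$.

Write $L_t(m)=mF_{m,t}$, using commutative multiplication of monomials.

**Theorem 6.3.** *For $\psi\in\mathcal M$, the polynomials $F^{J(a,b)}_{m_{a,b},t}$ are the truncations of a single series $F_{\psi,t}$ that depends only on $\psi$. The elements $L_t(\psi)=\psi F_{\psi,t}$ form a $\mathbb Z[t^{\pm1/2}]$-basis of an algebra $K_t(\mathcal O)\supset K_t(\mathscr C^0)$. The maps*
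$$T_i:L_t(\psi)\longmapsto L_t(R_i\psi)$$
*are algebra automorphisms. They extend the braid symmetries of $K_t(\mathscr C^0)$ and specialize to $\Omega^{-1}\sigma_i\Omega$.*

*Proof.* *Truncations.* Let $J=J(a,b)$. Factor a dominant monomial as $m=m_1m_2$, where $m_1$ collects the $Y_k$ with $a<k\le b$. For $k\notin(a,b]$, the truncation of $L_t(Y_k)$ is $Y_k$, by (Q3) and positivity. So (6.2) gives $M_t(m)^J=m_2M_t(m_1)^J$.

Truncating the expansion of $L_t(m)$ in the $M_t$ therefore gives $m_2Z^J$, where
$$Z\in M_t(m_1)+\sum_{m'<m_1}t\mathbb Z[t]M_t(m').$$
On the quantum version of $K_{a,b}$, truncation is injective and commutes with bar. Hence $Z=L_t(m_1)$, and $F^J_{m,t}=F^J_{m_1,t}$. This proves compatibility as $(a,b]$ grows.

By Lemmas 5.1 and 5.3, $[L(m_1)]W_i(a,b)$ is a simple class. By positivity, the corresponding quantum product is a power of $t^{1/2}$ times a basis element. With (6.2), this shows that $F^J_{m_1,t}$ is unchanged when $m_1$ is multiplied by $X_{a(i)}/X_{b(i)}$. So $F_{\psi,t}$ is independent of the datum representing $\psi$. By (KL), it specializes to $F_\psi$.

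*Products.* Let $\mathcal K_{a,b}$ be the subalgebra of the torus generated by the truncated quantum version of $K_{a,b}$, the boundary variables and their inverses. It has the basis $L_t(\psi)^J$, $\psi\in\mathcal M_{a,b}$, with nonnegative structure constants that specialize to those of $\mathbb C[\mathcal S_{a,b}]$.

Thus, for $a\ll0\ll b$, the product $L_t(\psi)^J*L_t(\psi')^J$ involves exactly the finitely many labels in $\Omega_\psi\Omega_{\psi'}$. Truncating from a larger interval to a smaller one shows that its coefficients are independent of $a,b$. They are the structure constants of $K_t(\mathcal O)$.

*Automorphisms.* Take $T,R$ as in the proof of Theorem 6.1, with $a,b\in2\ell\mathbb Z$. Then $T$ maps the quantum version of $K_{a,b}$ onto that of $K_{a+r,b+r}$, and maps $W_i(a,b)$ to $W_i(a+r,b+r)$. It acts on the grading $\gamma$ by $\mathsf w_r$.

The algebra $\mathcal K_{a,b}$ is obtained by inverting the $W_i(a,b)$ and adjoining the mutually commuting skew Laurent variables $X_{b(i)}$. These satisfy
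$$f*X_{b(i)}=t^{(\gamma(f),\mathsf w_b\varpi_i)}X_{b(i)}*f$$
for homogeneous $f$ in the quantum version of $K_{a,b}$. Since $\mathsf w_b=1$ and $\mathsf w_{b+r}=\mathsf w_r$, the rule $X_{b(i)}\mapsto X_{(b+r)(i)}$ extends $T$ to an isomorphism $\mathcal K_{a,b}\to\mathcal K_{a+r,b+r}$ commuting with bar.

By (3.1) and (6.1), this isomorphism sends the truncation of $L_t(\psi)$ to that of $L_t(R\psi)$, up to a power of $t^{1/2}$. Bar invariance makes this factor $1$. So $R$ preserves the structure constants of $K_t(\mathcal O)$, and hence so does every $R_i$. The remaining assertions are Theorems 2.1 and 6.1. ∎

## 7. Type $A$ and an example in rank 2

Let $\mathfrak g=\mathfrak{sl}_n$, with the $Q$-datum of [LP24]. The first two blocks of $\mathbf j$ are commutation equivalent to $(1,\dots,n-1)^n$, and this pattern repeats. The letter $i$ in the $(s+1)$-st factor carries $Y_{i,i-1+2s}$.

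Right multiplication by $\mathsf s_1(z_1)\cdots\mathsf s_{n-1}(z_{n-1})$ sends a matrix with columns $(\xi_1,\dots,\xi_n)$ to $(\xi_2,\dots,\xi_{n+1})$, where
$$\xi_{n+1}=z_{n-1}\xi_n-z_{n-2}\xi_{n-1}+\dots+(-1)^{n-1}\xi_1 .$$
So $\mathcal X$ is the space of sequences $(\xi_k)$ in $\mathbb C^n$ with consecutive determinants $1$, and $\mathsf g_{2s}=(\xi_{sn+1},\dots,\xi_{sn+n})$. By Cramer's rule, $z_i$ is the determinant of $\xi_1,\dots,\xi_{n+1}$ with $\xi_{i+1}$ omitted. Thus $\Omega$ restricts to the isomorphism of [LP24].

The map $\kappa_i$ multiplies $\mathsf g_{2s}$ on the right by $\mathsf s_i(\Omega f_{i,2s})$. Here $f_{i,2s}=[L(Y_{1,2k-2})]$ with $k=i+sn$. Hence $\kappa_i$ is Fraser's substitution
$$(\xi_k,\xi_{k+1})\longmapsto\bigl(\xi_{k+1},\ \det(\xi_k,\xi_{k+2},\dots,\xi_{k+n})\,\xi_{k+1}-\xi_k\bigr)\qquad(k\equiv i\bmod n).$$
On $SL_n$-invariants, Proposition 4.1 and Theorem 6.1 therefore give the comparison theorem of Li and Park.

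**Example 7.1.** Let $n=3$, so that $\mathbf j$ alternates and $j_1=1$. By (5.2), the first and third coordinates of $\xi_s$ are $[L(X_{2s-3})]$ and $[L(X_{2s-6}^{-1})]$. The second of these modules is infinite-dimensional. Fraser's map $\sigma_1$ replaces $\xi_2$ by $[L(Y_1)]\xi_2-\xi_1$.

The monomial $X_1$ has a datum that vanishes for $k\le0$ and continues with the blocks
$$(0,0,1),\ (0,1,0),\ (1,0,1),\ \dots$$
Formula (2.2) turns them into $(1,0,0),(1,0,1),(0,1,0),\dots$. Shifting by one gives $R_1X_1=X_0X_2^{-1}X_3$.

Since $X_{-2}^{-1}=\tilde f_2\tilde f_1X_1$, Proposition 3.1 gives
$$R_1(X_{-2}^{-1})=\tilde f_2\tilde f_1(X_0X_2^{-1}X_3)=X_{-2}^{-1}X_{-1}X_1^{-1}.$$
Theorem 6.1 now yields
$$\begin{aligned}
[L(Y_1)][L(X_1)]-[L(X_{-1})]&=[L(X_0X_2^{-1}X_3)],\\
[L(Y_1)][L(X_{-2}^{-1})]-[L(X_{-4}^{-1})]&=[L(X_{-2}^{-1}X_{-1}X_1^{-1})].
\end{aligned}$$
The first module on the right has dimension $2$, and the second is infinite-dimensional. Neither belongs to $\mathscr C^0$.

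## References

- [BK00] A. Berenstein, D. Kazhdan, *Geometric and unipotent crystals*, Geom. Funct. Anal., Special Volume (2000).
- [CHL23] W. Chang, M. Huang, J.-R. Li, *Quasi-homomorphisms of quantum cluster algebras*, arXiv:2303.13030.
- [FH24] E. Frenkel, D. Hernandez, *Extended Baxter relations and QQ-systems for quantum affine algebras*, Comm. Math. Phys. 405 (2024).
- [FHOO22] R. Fujita, D. Hernandez, S.-j. Oh, H. Oya, *Isomorphisms among quantum Grothendieck rings and propagation of positivity*, J. Reine Angew. Math. 785 (2022).
- [FHOO23] R. Fujita, D. Hernandez, S.-j. Oh, H. Oya, *Isomorphisms among quantum Grothendieck rings and cluster algebras*, arXiv:2304.02562.
- [FL25] L. Francone, B. Leclerc, *Cluster structures on schemes of bands*, preprint (2025).
- [FO21] R. Fujita, S.-j. Oh, *Q-data and representation theory of untwisted quantum affine algebras*, Comm. Math. Phys. 384 (2021).
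- [FQ26] R. Fujita, F. Qin, *Freezing operators in representation theory of quantum loop algebras*, preprint (2026).
- [FR99] E. Frenkel, N. Reshetikhin, *The q-characters of representations of quantum affine algebras and deformations of W-algebras*, Contemp. Math. 248 (1999).
- [Fra20] C. Fraser, *Braid group symmetries of Grassmannian cluster algebras*, Selecta Math. 26 (2020).
- [FT19] M. Finkelberg, A. Tsymbaliuk, *Multiplicative slices, relativistic Toda and shifted quantum affine algebras*, Progr. Math. 330 (2019).
- [FZ99] S. Fomin, A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999).
- [GHL24] C. Geiss, D. Hernandez, B. Leclerc, *Representations of shifted quantum affine algebras and cluster algebras I: The simply laced case*, Proc. Lond. Math. Soc. 129 (2024).
- [GS19] A. Goncharov, L. Shen, *Quantum geometry of moduli spaces of local systems and representation theory*, arXiv:1904.10491.
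- [H06] D. Hernandez, *The Kirillov–Reshetikhin conjecture and solutions of T-systems*, J. Reine Angew. Math. 596 (2006).
- [H07] D. Hernandez, *On minimal affinizations of representations of quantum groups*, Comm. Math. Phys. 276 (2007).
- [H23] D. Hernandez, *Representations of shifted quantum affine algebras*, Int. Math. Res. Not. (2023).
- [HJ12] D. Hernandez, M. Jimbo, *Asymptotic representations and Drinfeld rational fractions*, Compos. Math. 148 (2012).
- [HJKP26] J. Huh, W.-S. Jung, M. Kim, E. Park, *A comparison of cluster algebra structures arising from i-boxes and Demazure weaves*, arXiv:2606.07493.
- [HL15] D. Hernandez, B. Leclerc, *Quantum Grothendieck rings and derived Hall algebras*, J. Reine Angew. Math. 701 (2015).
- [KKOP24a] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Monoidal categorification and quantum affine algebras II*, Invent. Math. 236 (2024).
- [KKOP24b] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Braid symmetries on bosonic extensions*, arXiv:2408.07312.
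- [KKOP24c] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Global bases for bosonic extensions of quantum unipotent coordinate rings*, arXiv:2406.13160.
- [KLLPW26] J. Kamnitzer, A. Labelle, A. Leroux-Lapierre, T. Pinet, A. Weekes, *Category O for truncated shifted Yangians and the bi-infinite Bott–Samelson variety*, arXiv:2607.04480.
- [KTWWY19] J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, O. Yacobi, *Highest weights for truncated shifted Yangians and product monomial crystals*, J. Comb. Algebra 3 (2019).
- [Li26] J.-R. Li, *Quantum Grassmannians and quantum Grothendieck rings in type A*, arXiv:2611.41429.
- [LP24] J.-R. Li, E. Park, *Braid group actions on Grassmannians and extended crystals of type A*, arXiv:2410.09458.
- [Na04] H. Nakajima, *Quiver varieties and t-analogs of q-characters of quantum affine algebras*, Ann. of Math. 160 (2004).
- [Ne25] A. Neguț, *Category O for quantum loop algebras, revisited*, preprint (2025).
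- [P23] E. Park, *Braid group action on extended crystals*, Adv. Math. 429 (2023).
- [Pa25] F. Paganelli, *Quantum cluster algebras and representations of shifted quantum affine algebras*, preprint (2025).
- [PB26] *Pointed bases for infinite rank cluster algebras and monoidal categorifications*, arXiv:2612.22945.
- [Q24] F. Qin, *Analogs of the dual canonical bases for cluster algebras from Lie theory*, arXiv:2407.02480.
- [Sa94] Y. Saito, *PBW basis of quantized universal enveloping algebras*, Publ. RIMS 30 (1994).
- [SC26] *Shifted affine quantum groups and crystals*, arXiv:2612.26996.
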